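\documentclass[prd,nofootinbib,eqsecnum]{revtex4}
\usepackage{bm,amsmath,amssymb}
\newcommand{\nn}{\nonumber}
\newcommand{\ot}{\leftarrow}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Small-$b$ matching of TMDs from Lorentz covariance:\\
Wandzura-Wilczek terms and target mass corrections to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The small-$b$ expansion of transverse momentum dependent distributions (TMDs) contains each collinear distribution at infinitely many powers of $b$. I show that a Ward identity of the Lorentz group fixes all these terms from the first one, for any twist and to all orders in the strong coupling, and I sum them in closed form for the eight quark TMDs. With published coefficient functions as input, this gives their complete twist-2 part at N$^3$LO and their complete twist-3 part at NLO, with exact dependence on the hadron mass. The twist-2 matching of the worm-gear functions gains two orders and that of the quark mass corrections gains three. The pretzelosity has a twist-2 term, which was believed to vanish, and the published mass series of the Sivers function needs a correction. The same kernels hold for gluons. They commute with TMD evolution and can be used directly in the $\zeta$-prescription.
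\end{abstract}
\maketitle

\section{Introduction}

Transverse momentum dependent distributions (TMDs) describe how the momentum and spin of a hadron are shared among partons that also move in the transverse plane. They are measured in processes such as Drell-Yan production at small transverse momentum, where the cross section factorizes into two TMDs in the space of the transverse distance $b$~\cite{CSS,Collins,EIS}. The practical form of this formalism is summarized in the review by Scimemi~\cite{Review}, and it rests on two equations. The first is the solution of the evolution equations in the $\zeta$-prescription~\cite{SVzeta},
\begin{align}\label{eq:zeta}
F(x,b;\mu,\zeta)=\left(\frac{\zeta}{\zeta_\mu(b)}\right)^{-\cD(\mu,b)}F(x,b),
\end{align}
where $\cD$ is the rapidity anomalous dimension, $\zeta_\mu(b)$ is the special null-evolution curve and $F(x,b)$ is the optimal TMD. The second is the small-$b$ matching onto collinear distributions $f^{(n)}$,
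\begin{align}\label{eq:match}
F(x,b)\simeq\sum_n\big[C^{(n)}(b)\otimes f^{(n)}\big](x),\qquad
[C\otimes f](x)=\int_x^1\frac{dy}{y}\,C\Big(\frac xy\Big)f(y).
\end{align}
A given collinear distribution enters eq.~(\ref{eq:match}) many times. It feeds several TMDs through terms of the Wandzura-Wilczek (WW) type~\cite{WW}, and it reappears at every power of $M^2b^2$, where $M$ is the hadron mass. One can then ask how many of the coefficients $C^{(n)}$ are independent.

So far they have been calculated case by case, and the list in~\cite{Review} has grown considerably. The leading coefficients of the unpolarized, helicity, transversity and linearly polarized gluon TMDs are known at N$^3$LO~\cite{LYZZ,EMV,ZhuH,ZhuT,ZhuL}. Here N$^n$LO means order $a_s^n$, with $a_s=g^2/(4\pi)^2$. The Sivers, Boer-Mulders and worm-gear functions are known at NLO~\cite{STV,Rein}, and the large-$x$ limit of the WW terms has been resummed~\cite{largex}. The series in $M^2b^2$ was obtained at tree level by Moos and Vladimirov for quarks~\cite{MV}, and in~\cite{RAP,Alvaro} for gluons. For the pretzelosity, ref.~\cite{MV} gives a tree-level twist-3 term and states that twist-2 terms are absent at all orders. The closest work to the present one is by Alvaro et al.~\cite{Alvaro}. They found that, at one loop, a transverse momentum of the external parton only multiplies the twist-2 coefficient by a phase, and from this they derived the one-loop WW term and mass series of the gluon TMDs. They also asked whether a symmetry explains why the quark and gluon series coincide.

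In this work I show that only the first appearance of each collinear operator requires a calculation. All the other terms follow from a Ward identity, at any twist and any order in $a_s$. The result is given in eqs.~(\ref{eq:F1})--(\ref{eq:F6}), and the gain in accuracy is listed in tab.~\ref{tab}. Some of my tree-level kernels disagree with refs.~\cite{MV,Alvaro}. In sec.~\ref{sec:checks} I check them in two independent ways and identify a likely origin of the difference.

Several ingredients have a long history. The symmetry is that of the transverse Galilean boosts of light-front quantization~\cite{KS}. Nachtmann organized the mass corrections of deep inelastic scattering by Lorentz multiplets~\cite{Nachtmann}, and Braun and Manashov fixed kinematic power corrections by symmetry in off-forward reactions~\cite{BM}. The raising and lowering operators used below are those of the twist projectors of~\cite{MV}. The solution of the Ward identity is what representation theory calls a Whittaker vector~\cite{Kostant}.

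\section{TMD operators}

\subsection{Definitions and hypotheses}

I use light-cone components with $v^+=n\cdot v$ and $v^2=2v^+v^--\bm v^2$, and I neglect quark masses. The first transverse axis is taken along $\bm b$, with $b=|\bm b|$. The renormalized quark operator is
\begin{align}\label{eq:O}
O(k,\bm b)=\frac{ZR}{2}\int\frac{d\xi}{2\pi}\,e^{-i\xi k}\,
\bar q(\xi n+b_T)\,W\,\Gamma\,q(0),\qquad
\Gamma\in\{\gamma^+,\ \gamma^+\gamma_5,\ i\sigma^{\alpha+}\gamma_5\}.
\end{align}
Here $k>0$ is the plus momentum of the parton, $W$ is the infinite staple along $\pm n$, and $Z$ and $R$ are the ultraviolet and rapidity renormalization factors. Antiquarks are treated in the same way.

Consider a spin-1/2 hadron with $\bm p=0$, helicity $\lambda$ and transverse spin $(S_1,S_2)$, and define
\begin{align}
x=\frac{k}{p^+},\qquad \kappa=\frac{M^2b^2}{4}.
\end{align}
The standard parametrization of $\Phi=\langle p,S|O|p,S\rangle$~\cite{MV,Rein} then reads
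\begin{align}
\Phi^{[\gamma^+]}&=f_1+iMb\,S_2f_{1T}^\perp, &
\Phi^{[i\sigma^{1+}\gamma_5]}&=S_1\big(h_1-\kappa h_{1T}^\perp\big)-iMb\,\lambda h_{1L}^\perp,\nn\\
\Phi^{[\gamma^+\gamma_5]}&=\lambda g_{1L}-iMb\,S_1g_{1T}, &
\Phi^{[i\sigma^{2+}\gamma_5]}&=S_2\big(h_1+\kappa h_{1T}^\perp\big)+iMb\,h_1^\perp .
\label{eq:param}
\end{align}

I take from the literature the two facts on which any matching calculation is based.
\begin{itemize}
\item[(a)] The renormalization is multiplicative~\cite{Collins,ESV,Vlad}. With the $\delta$-regulator, $ZR$ is a number that depends on the kinematics only through $b^2$, $\mu$, $\zeta$ and $\delta^+/k$, and $O$ does not depend on $\delta^+$. The scales $\mu$ and $\zeta$ are always held fixed when $k$ varies.
\item[(b)] Order by order in $a_s$ there is an operator product expansion (OPE)
\begin{align}\label{eq:OPE}
O(k,\bm b)\simeq\sum_{t\geq2}O_t(k,\bm b).
\end{align}
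The term $O_t$ is a combination of light-ray operators of collinear twist $t$ (dimension minus boost weight). Its coefficients are built from $b^i$, integer powers of $b^2$ and $\ln b^2$, and they scale as $b^{t-2}$ up to logarithms.
\end{itemize}
Operators are understood inside forward matrix elements, so total derivatives are dropped.

\subsection{Lorentz transformations and Ward identity}

Represent a four-vector by the matrix $V=v^0+v^a\sigma^a$, so that $V_{11}=\sqrt2\,v^+$ and $V_{21}=v_1+iv_2$. For $g\in SL(2,\mathbb C)$ let $X^g$ be the Lorentz transform of an operator $X$. Its matrix element in a state is that of $X$ in the state transformed by $V\to g^\dagger Vg$. This defines a representation, with generators
\begin{align}\label{eq:gen}
\begin{pmatrix}1&\eta\\0&1\end{pmatrix}\mapsto e^{\eta K+\bar\eta\bar K},\qquad
\begin{pmatrix}1&0\\w&1\end{pmatrix}\mapsto e^{wL+\bar w\bar L},\qquad
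\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}\mapsto a^H\bar a^{\bar H}.
\end{align}
They obey $[K,L]=H$, $[H,K]=2K$ and $[H,L]=-2L$. The barred generators form a second copy of this algebra, which commutes with the first.

The diagonal matrices are longitudinal boosts and rotations in the transverse plane. By (a), the matrix elements of $O$ do not change when $k$ is boosted together with the state. A component of $O$ with helicity $h$ therefore satisfies
\begin{align}\label{eq:H}
H=N+h,\qquad \bar H=N-h,\qquad N\equiv-k\frac{\partial}{\partial k}.
\end{align}
The helicity refers to rotations of the operator at fixed $\bm b$. A matrix element proportional to $S_\pm=S_1\pm iS_2$ has $h=\pm1$. On functions of $x$ one has $N=-x\partial_x$.

The first matrix in eq.~(\ref{eq:gen}) is a Galilean boost. It preserves $n$ and all plus components, and it sends $\bm p\to\bm p+p^+\bm v$ with $v_1-iv_2=\sqrt2\,\eta$. The three Dirac structures in eq.~(\ref{eq:O}) are invariant under it, and so is $ZR$. Its only effect on the operator is to displace the field $\bar q$ along $n$,
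\begin{align}
\xi n+b_T\ \to\ (\xi-\bm v\cdot\bm b)\,n+b_T .
\end{align}
The half-infinite Wilson line attached to this field moves rigidly with it, regulator included, and the transverse link stays at infinity. A shift of $\xi$ gives $O^g=e^{-ik\,\bm v\cdot\bm b}\,O$. This is the familiar statement that a TMD depends on the transverse momentum of the parton only relative to $x\bm p$. In infinitesimal form,
\begin{align}
KO=\bar KO=\chi\,O,\qquad \chi\equiv-\frac{ikb}{\sqrt2}.
\end{align}
The identity holds for every $b$, and $\chi$ is linear in $b$. Separating the powers of $b$ in eq.~(\ref{eq:OPE}) one finds
\begin{align}\label{eq:ward}
KO_t=\bar KO_t=\chi\,O_{t-1},\qquad O_1\equiv0 .
\end{align}
This relation between consecutive terms of the OPE has no radiative corrections.

\section{Matching at small-$b$}

\subsection{Primary operators and twist}

I call a family of operators $X(k)$ \emph{regular} if it has finitely many helicity components, each obeying eq.~(\ref{eq:H}), and if its matrix element in any state vanishes for $k>p^+$. The $O_t$ are regular. If $X$ is regular, so are $\chi LX$ and $\chi\bar LX$.

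On regular families $H-c$ is invertible for every constant $c$. Indeed, for helicity $h$ an integration by parts shows that
\begin{align}\label{eq:inv1}
(H-c)^{-1}X(k)=\int_0^1du\,u^{h-c-1}X(k/u)
\end{align}
is an inverse. The integral converges because its matrix elements vanish for $u<k/p^+$. The inverse is unique because the homogeneous solution $k^{h-c}$ violates the support condition. The same holds for $\bar H-c$. Write $[y]_r=y(y-1)\cdots(y-r+1)$ and $[y]_0=1$. For $r\geq1$, iteration of eq.~(\ref{eq:inv1}) gives
\begin{align}\label{eq:invr}
\frac{1}{[N+c]_r}f(x)=\frac{1}{(r-1)!}\int_x^1\frac{dy}{y}\Big(\frac xy\Big)^{c}\Big(\frac{y-x}{x}\Big)^{r-1}f(y).
\end{align}

A regular family is \emph{primary} if $KX=\bar KX=0$, and the operators $L^r\bar L^sX$ are its \emph{descendants}. The helicity components of a primary are primary, and so are the integrals (\ref{eq:inv1}). For a primary the commutation relations give
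\begin{align}\label{eq:KL}
KL^rX=r\,L^{r-1}(H-r+1)X,\qquad
K^r\bar K^sL^r\bar L^sX=r!\,s!\,[H]_r[\bar H]_sX .
\end{align}

This language describes the usual decomposition in geometric twist. A local operator annihilated by $K$ and $\bar K$, with $H=2j$ and $\bar H=2\bar j$, is the highest component of an irreducible Lorentz tensor $(j,\bar j)$. Its collinear twist equals the geometric twist of that tensor. The other components are its descendants, and each $L$ or $\bar L$ raises the collinear twist by one. Likewise, the light-ray operators that define the twist-2 and twist-3 distributions are primary, because they contain only good field components on the line $\xi n$. The twist-$\tau$ part of an operator is thus the part made of primaries of collinear twist $\tau$ and their descendants.

Such a decomposition is unique. Suppose that a finite sum $\sum\chi^{r+s}L^r\bar L^sX_{rs}$ vanishes, with all $X_{rs}$ primary. Choose a term with the largest $r+s$ and apply $K^r\bar K^s$. All other terms are annihilated, so $[H]_r[\bar H]_sX_{rs}=0$ and hence $X_{rs}=0$. Repeating this step shows that all the $X_{rs}$ vanish.

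\subsection{Solution of the Ward identity}

Define
\begin{align}\label{eq:W}
\cW_{rs}=\frac{\chi^{r+s}}{r!\,s!}\,L^r\bar L^s\,\frac{1}{[H]_r[\bar H]_s},\qquad
\cW=\sum_{r,s\geq0}\cW_{rs}.
\end{align}
The central statement of this work is the following. \emph{To all orders in $a_s$, the twist decomposition of the OPE is
\begin{align}\label{eq:main}
O\simeq\cW\sum_{\tau\geq2}\hat O_\tau ,
\end{align}
where $\hat O_\tau$ is a primary of collinear twist $\tau$ and scales as $b^{\tau-2}$ up to logarithms. The complete twist-$\tau$ part of $O$, at all powers of $b$, is $\cW\hat O_\tau$.}

To prove it, define $\hat O_t$ recursively by
\begin{align}\label{eq:rec}
\hat O_t=O_t-\sum_{r+s\geq1}\cW_{rs}\,\hat O_{t-r-s},\qquad \hat O_t=0\quad\text{for }t<2 .
\end{align}
Every term on the right is regular, has collinear twist $t$ and scales as $b^{t-2}$. It remains to show that $\hat O_t$ is primary. For $\hat O_2=O_2$ this is eq.~(\ref{eq:ward}). Assume it for all orders below $t$. On a primary, eq.~(\ref{eq:KL}) gives $K\cW_{rs}=\chi\cW_{r-1,s}$ for $r\geq1$, and $K\cW_{0s}=0$. Therefore
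\begin{align}
K\hat O_t=\chi\,O_{t-1}-\chi\sum_{r,s\geq0}\cW_{rs}\,\hat O_{t-1-r-s}=0,
\end{align}
where the last step is eq.~(\ref{eq:rec}) at order $t-1$. In the same way $\bar K\hat O_t=0$. By uniqueness, eq.~(\ref{eq:main}) is the twist decomposition, and the proof is complete.

The operator $\cW$ does not depend on the coupling, on the Dirac structure or on the hadron. All loop corrections and all flavor mixing are contained in the $\hat O_\tau$.

\subsection{Hadron matrix elements}

Any hadron state can be brought to rest by a Galilean boost followed by a longitudinal one. The matrix element of a primary in an arbitrary state is therefore
\begin{align}\label{eq:prim}
\langle X\rangle=\hat A(x)+\lambda\hat B(x)+S_{T1}\hat C_\parallel(x)+S_{T2}\hat C_\perp(x),\qquad
\lambda=\frac{MS^+}{p^+},\qquad \bm S_T=\bm S-\frac{S^+}{p^+}\,\bm p .
\end{align}
Here $S^+$ and $\bm S$ are the plus and transverse components of the spin four-vector, and $\lambda$ and $\bm S_T$ are invariant under both boosts. The second term of $\bm S_T$ vanishes at $\bm p=0$. It must still be kept, because $L$ differentiates with respect to the state.

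The descendants are obtained by evaluating eq.~(\ref{eq:prim}) in a transformed state. For a hadron at rest $\chi=-ixMb/2$, so that $\chi^2=-\kappa x^2$. The matrices of $p/M$ and $S$ are the identity and $S_1\sigma^1+S_2\sigma^2+\lambda\sigma^3$. The second matrix in eq.~(\ref{eq:gen}) turns their $11$ and $21$ entries into
\begin{align}
p/M:\quad \rho\equiv1+w\bar w,\quad w;\qquad\qquad
S:\quad (1-w\bar w)\lambda+wS_-+\bar wS_+,\quad S_+-w\lambda .
\end{align}
The argument $x$ becomes $x/\rho$, which is the action of $\rho^N$. Thus $e^{wL+\bar w\bar L}$ replaces the spin structures in eq.~(\ref{eq:prim}) by
\begin{align}
1&\to\rho^N, & h&=0,\nn\\
\lambda&\to\rho^{N-1}\big[(1-w\bar w)\lambda+wS_-+\bar wS_+\big], & h&=0,\nn\\
S_+&\to\rho^{N-1}\big[S_+-2w\lambda-w^2S_-\big], & h&=1,
\label{eq:G}
\end{align}
and $S_-$ by the conjugate expression. According to eq.~(\ref{eq:W}), the action of $\cW$ is obtained by expanding in $w$ and $\bar w$ and substituting
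\begin{align}\label{eq:rule}
w^r\bar w^s\to\frac{\chi^{r+s}}{[N+h]_r\,[N-h]_s}.
\end{align}
Powers of $\chi$ always stand to the left of the functions of $N$. Using $\binom{N}{r}=[N]_r/r!$ and $\binom{N-1}{r}-\binom{N-1}{r-1}=\frac{N-2r}{N}\binom Nr$, one finds
\begin{align}
1\to\cJ,\qquad
\lambda\to\lambda\,N\cJ N^{-1}+2\chi S_1\,\cJ N^{-1},\qquad
S_\pm\to S_\pm\cZ_0-2\chi\lambda\,\cZ_1-\chi^2S_\mp\cZ_2,
\end{align}
where
\begin{align}\label{eq:series}
\cJ=\sum_{r\geq0}\frac{\chi^{2r}}{r!\,[N]_r},\qquad
\cZ_m=\sum_{r\geq0}\frac{\chi^{2r}}{r!\,[N+1]_{r+m}} .
\end{align}
These series obey $\cZ_0+\chi^2\cZ_2=\cJ$ term by term. Writing $\langle\cW X\rangle=A+\lambda B+S_1C_\parallel+S_2C_\perp$, one arrives at
\begin{align}
A&=\cJ\hat A, & B&=N\cJ N^{-1}\hat B-2\chi\,\cZ_1\hat C_\parallel,\nn\\
C_\perp&=\cJ\hat C_\perp, & C_\parallel&=2\chi\,\cJ N^{-1}\hat B+(2\cZ_0-\cJ)\hat C_\parallel .
\label{eq:master}
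\end{align}
With eq.~(\ref{eq:invr}) the series become Bessel functions, and they converge for every $b$. Setting $z=Mb\sqrt{x(y-x)}$ and $j(z)=2J_1(z)/z$,
\begin{align}
\cJ f&=f(x)-\kappa x^2\int_x^1\frac{dy}{y}\,j(z)f(y), &
\cZ_1f&=x\int_x^1\frac{dy}{y^2}\,J_0(z)f(y),\nn\\
\cZ_0f&=f(x)-\kappa x^3\int_x^1\frac{dy}{y^2}\,j(z)f(y), &
\cZ_2f&=\int_x^1\frac{dy}{y^2}\,(y-x)\,j(z)f(y),
\label{eq:kernels}
\end{align}
and $N^{-1}f=\int_x^1dy\,f(y)/y$.

\subsection{The eight quark distributions}

Parametrize the matrix element of $\sum_\tau\hat O_\tau$ as in eq.~(\ref{eq:param}), with a hat on each function. I call these functions \emph{primary TMDs}. Inserting eq.~(\ref{eq:param}) in eq.~(\ref{eq:master}) gives
\begin{align}
f_1&=\cJ\hat f_1,\qquad f_{1T}^\perp=\cJ\hat f_{1T}^\perp,\qquad h_1^\perp=\cJ\hat h_1^\perp,\label{eq:F1}\\
g_{1L}&=N\cJ N^{-1}\hat g_{1L}+4\kappa x\,\cZ_1\hat g_{1T},\label{eq:F2}\\
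g_{1T}&=x\,\cJ N^{-1}\hat g_{1L}+(2\cZ_0-\cJ)\,\hat g_{1T},\label{eq:F3}\\
h_1&=\cZ_0\hat h_1-2\kappa x\,\cJ N^{-1}\hat h_{1L}^\perp-\kappa^2x^2\cZ_2\hat h_{1T}^\perp,\label{eq:F4}\\
h_{1L}^\perp&=-x\,\cZ_1\hat h_1+N\cJ N^{-1}\hat h_{1L}^\perp+\kappa x\,\cZ_1\hat h_{1T}^\perp,\label{eq:F5}\\
h_{1T}^\perp&=-x^2\cZ_2\hat h_1+2x\,\cJ N^{-1}\hat h_{1L}^\perp+\cZ_0\hat h_{1T}^\perp.\label{eq:F6}
\end{align}

The twist content of the primary TMDs is simple. By (b) and eq.~(\ref{eq:rec}), $\hat O_\tau$ has parity $(-1)^\tau$ under $\bm b\to-\bm b$. So $\hat f_1$, $\hat g_{1L}$, $\hat h_1$ and $\hat h_{1T}^\perp$ contain only even twists, and the other four only odd twists. Since $\hat O_2=O_2$,
\begin{align}\label{eq:tw2}
\hat f_1=C\otimes f_1,\qquad \hat g_{1L}=\Delta C\otimes g_1,\qquad \hat h_1=\delta C\otimes h_1
\qquad\text{up to twist 4}.
\end{align}
On the right are the collinear distributions and the usual leading-power coefficients, with a sum over flavors understood. The operator $O_2$ has no pretzelosity structure. This was found through two loops in~\cite{GSV2} and proved to all orders in~\cite{Chai}. Hence $\hat h_{1T}^\perp$ starts at twist 4.

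By uniqueness, $\hat O_3$ is the genuine twist-3 part of the term linear in $b$. Up to twist 5, the functions $\hat f_{1T}^\perp$, $\hat g_{1T}$, $\hat h_1^\perp$ and $\hat h_{1L}^\perp$ are therefore the convolutions with three-parton distributions that appear in the leading small-$b$ term of the corresponding TMDs. They are given through order $a_s$ in secs.~4.1--4.4 of~\cite{Rein}.

These inputs determine every twist-2 and twist-3 term in the expansion of the eight quark TMDs.

\subsection{Gluons and fragmentation functions}

The gluon operator is obtained from eq.~(\ref{eq:O}) by replacing $\frac12\bar q\,W\Gamma q$ with $k^{-1}F^{i+}WF^{j+}$. The components $F^{i+}$ are invariant under Galilean boosts, so eq.~(\ref{eq:ward}) is unchanged and eq.~(\ref{eq:master}) holds for each pair $(i,j)$. In particular $f_1^g$, $f_{1T}^{\perp g}$ and $h_1^{\perp g}$ have the kernel $\cJ$. The functions $g_{1L}^g$ and $g_{1T}^g$, normalized as in eq.~(\ref{eq:param}), obey eqs.~(\ref{eq:F2}) and (\ref{eq:F3}). This answers the question of ref.~\cite{Alvaro}: the quark and gluon series coincide because of Lorentz covariance, and they do so at all orders.

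A fragmentation correlator obeys the same Ward identity as a function of the momentum and spin of the detected hadron. Its support is $x=k/p^+\geq1$. The inverse that preserves this support is eq.~(\ref{eq:inv1}) with $\int_0^1$ replaced by $-\int_1^\infty$. Equations (\ref{eq:invr}), (\ref{eq:master}) and (\ref{eq:kernels}) then hold as written, with oriented integrals and imaginary $z$. Fragmentation has no expansion in local operators, so in this case the decomposition into primaries must be taken as the definition of twist.

\section{Coefficient functions}

\begin{table}[t]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l||c|c||c|c}
\hline
 & \multicolumn{2}{c||}{Twist 2} & \multicolumn{2}{c}{Twist 3}\\
Function & previous & this work & previous & this work\\
\hline\hline
$f_1$ & N$^3$LO / LO & N$^3$LO & -- & --\\
$g_{1L}$, $h_1$ & N$^3$LO / LO & N$^3$LO & -- / LO & NLO\\
$f_{1T}^\perp$, $h_1^\perp$ & -- & -- & NLO / LO & NLO\\
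$g_{1T}$, $h_{1L}^\perp$ & NLO / LO & N$^3$LO & NLO / LO & NLO\\
$h_{1T}^\perp$ & stated to vanish & N$^3$LO & LO / LO & NLO\\
\hline
$f_1^g$, $h_1^{\perp g}$ & N$^3$LO / NLO & N$^3$LO & -- & --\\
$g_{1L}^g$ & N$^3$LO / NLO & N$^3$LO & -- / LO & LO\\
$g_{1T}^g$ & NLO / NLO & N$^3$LO & LO / LO & LO\\
\hline
\end{tabular}
\caption{\label{tab} Accuracy of the small-$b$ matching. The columns ``previous'' give the order of the leading term and then that of the higher powers of $b$~\cite{LYZZ,EMV,ZhuH,ZhuT,ZhuL,Rein,MV,Alvaro}. The columns ``this work'' apply to all powers of $b$.}
\end{table}

\subsection{Worm-gear functions and pretzelosity}

At leading power in $b$, write the twist-2 parts as
\begin{align}
g_{1T}=x\,C^{g_{1T}}\otimes g_1,\qquad
h_{1L}^\perp=-x\,C^{h_{1L}}\otimes h_1,\qquad
h_{1T}^\perp=-x^2\,C^{h_{1T}}\otimes h_1 .
\end{align}
Set $\kappa=0$ in the kernels and use the associativity of the convolution. To all orders, and in every flavor channel,
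\begin{align}\label{eq:coef}
C^{g_{1T}}(u)=\int_u^1\frac{dv}{v}\,\Delta C(v),\qquad
C^{h_{1L}}(u)=u\int_u^1\frac{dv}{v^2}\,\delta C(v),\qquad
C^{h_{1T}}(u)=\int_u^1\frac{dv}{v^2}\,(v-u)\,\delta C(v).
\end{align}
The coefficients $\Delta C$ and $\delta C$ are known through order $a_s^3$~\cite{ZhuH,ZhuT}. Equation (\ref{eq:coef}) therefore gives the three coefficients at N$^3$LO as single integrals of published functions. The $\gamma_5$ scheme is inherited from $\Delta C$ and $g_1$.

As an illustration I evaluate them at one loop. Let $\bar u=1-u$, $\mathbf L_\mu=\ln(\mu^2b^2e^{2\gamma_E}/4)$ and $\ell=-\mathbf L_\mu^2+2\mathbf L_\mu\ln(\mu^2/\zeta)-\pi^2/6$. The inputs are~\cite{GSV1,Rein}
\begin{align}
\Delta C_{q\ot q}&=(1+a_sC_F\ell)\,\delta(\bar u)+a_sC_F\Big[-2\mathbf L_\mu\frac{1+u^2}{(1-u)_+}+2\bar u\Big],\nn\\
\delta C_{q\ot q}&=(1+a_sC_F\ell)\,\delta(\bar u)-4a_sC_F\mathbf L_\mu\frac{u}{(1-u)_+},
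\end{align}
and eq.~(\ref{eq:coef}) gives
\begin{align}
C^{g_{1T}}_{q\ot q}&=1+a_sC_F\big[\ell-2\mathbf L_\mu(2\ln\bar u-\ln u-\bar u)-2\bar u-2\ln u\big],\nn\\
C^{h_{1L}}_{q\ot q}&=u+a_sC_F\,u\big[\ell-4\mathbf L_\mu(\ln\bar u-\ln u)\big],\nn\\
C^{h_{1T}}_{q\ot q}&=\bar u+a_sC_F\big[\bar u\,\ell-4\mathbf L_\mu(\bar u\ln\bar u+u\ln u)\big].
\end{align}
The first two can be compared with the direct calculation in~\cite{Rein}. The third is new.

The leading term of the pretzelosity is
\begin{align}\label{eq:pretz}
h_{1T}^\perp(x,b)=-x^2\int_x^1\frac{dy}{y^2}\,(y-x)\,[\delta C\otimes h_1](y)
+2x\int_x^1\frac{dy}{y}\,h_{1L}^{\perp,\text{tw3}}(y,b)+\text{twist 4}+\mathcal O(b^2).
\end{align}
Here $h_{1L}^{\perp,\text{tw3}}$ is the twist-3 part of the leading term of $h_{1L}^\perp$, known at NLO~\cite{Rein}. So the twist-3 part of the pretzelosity is now known at NLO as well.

The first term of eq.~(\ref{eq:pretz}) is compatible with refs.~\cite{GSV2,Chai}. Those works use massless quark targets, and they exclude a contribution of the form $h_1/(M^2b^2)$. The term found here comes from the traces of twist-2 operators in a massive hadron. The conjecture that the pretzelosity starts at twist 4~\cite{GSV2,Review} is true for $\hat h_{1T}^\perp$.

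\subsection{Checks and comparison with previous calculations}
\label{sec:checks}

Consider first the kernels that act on helicity-zero primaries. By eq.~(\ref{eq:invr}), the coefficient of $\chi^{2r}$ in $\cJ$, for $r\geq1$, is a convolution with
\begin{align}\label{eq:jr}
j_r(u)=\frac{(\bar u/u)^{r-1}}{r!\,(r-1)!}.
\end{align}
Integration gives $\int_u^1j_r(v)\,dv/v=j_r(u)\,\bar u\,{}_2F_1(1,1;r+1;\bar u)/r$, which is the kernel of $\cJ N^{-1}$. The kernel of $N\cJ N^{-1}$ is then $j_r(u)[1-2\bar u\,{}_2F_1(1,1;r+1;\bar u)]$. These are the tree-level twist-2 series of $f_1$, $g_{1T}$ and $g_{1L}$ in~\cite{MV,Alvaro}. They appear in eqs.~(49), (52) and (51) of~\cite{Alvaro}, up to the overall sign of $g_{1T}^g$.

The kernels that act on helicity $\pm1$ differ from those references. Apart from the twist-2 pretzelosity, the clearest case is the Sivers function. I find the kernel $j_r(u)$, while eq.~(4.2) of~\cite{MV} and eq.~(50) of~\cite{Alvaro} have
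\begin{align}\label{eq:old}
j_r(u)\,\frac{1+(r-1)u+u^2}{(r+1)\,u}.
\end{align}
The kernels depend only on the Lorentz quantum numbers of the primary. They can therefore be tested on the twist-2 transversity at tree level, where two independent calculations are available.

The first uses only tensor algebra. Integrate the chiral-odd correlator over $-1\leq x\leq1$. Its term of order $b^2$ is $-b^2T^{\alpha+11}/(2p^+)$, where
\begin{align}
T^{\alpha\mu\nu\rho}=\tfrac12\langle p,S|\,\bar q\,i\sigma^{\alpha\mu}\gamma_5\,iD^{(\nu}iD^{\rho)}q\,|p,S\rangle ,
\end{align}
up to operators with a gluon field strength, which have no twist-2 part. Let $a_3=\int dx\,x^2h_1(x)$ and $\Omega^{\alpha\mu}=S^\alpha p^\mu-S^\mu p^\alpha$. The most general form allowed by the index symmetries and by parity is
\begin{align}
\frac{T^{\alpha\mu\nu\rho}}{a_3}=\Omega^{\alpha\mu}p^\nu p^\rho+c_1M^2\Omega^{\alpha\mu}g^{\nu\rho}
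+M^2\Big[c_2(g^{\alpha\nu}p^\mu-g^{\mu\nu}p^\alpha)S^\rho+c_3(g^{\alpha\nu}S^\mu-g^{\mu\nu}S^\alpha)p^\rho+(\nu\leftrightarrow\rho)\Big].
\end{align}
The twist-2 tensor is traceless. Contraction with $g_{\nu\rho}$ and with $g_{\mu\nu}$ gives
\begin{align}
1+4c_1+2c_2-2c_3=0,\qquad 1+c_1-4c_3=0,\qquad c_1+4c_2=0,
\end{align}
so that $(c_1,c_2,c_3)=(-\frac16,\frac1{24},\frac5{24})$. The terms of order $b^2$ are then
\begin{align}
\int dx\,C_\parallel=-\frac{\kappa a_3}{6},\qquad
\int dx\,C_\perp=-\frac{\kappa a_3}{3},\qquad\text{and hence}\qquad
\int dx\,h_{1T}^\perp=-\frac{a_3}{12}.
\end{align}
In these moments $N=3$. Equation (\ref{eq:master}) gives $-\kappa a_3(N-1)/[N+1]_2$ for the first and $-\kappa a_3/N$ for the second, in agreement. So the twist-2 part of the pretzelosity does not vanish.

The second test covers all powers of $b$. Free massless partons with a covariant momentum distribution have traceless matrix elements, so they realize the tree-level twist-2 terms~\cite{EFP}. This is the covariant parton model~\cite{ESTZ,Bastami}. For parton transverse momentum $\bm l$, eqs.~(16a), (30h) and (30i) of~\cite{Bastami} have the form
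\begin{align}
h_1(x,\bm l)=x\,\varphi(y),\qquad h_{1L}^\perp=-\frac{2}{x}h_1,\qquad h_{1T}^\perp=-\frac{2}{x^2}h_1,\qquad y=x+\frac{\bm l^2}{xM^2}.
\end{align}
The integral over $\bm l$ fixes $\pi M^2\varphi=-\partial_y[h_1(y)/y^2]$. The Fourier transform of $h_1$ is then $-x^2\int_x^1dy\,J_0(z)\,\partial_y[h_1(y)/y^2]=\cZ_0h_1$. For the other two functions, eq.~(\ref{eq:param}) requires the additional operation $m!\,(-2M^{-2}\partial/\partial b^2)^m$ with $m=1,2$. Since $\partial\cZ_m/\partial\chi^2=\cZ_{m+1}$, they become $-x\cZ_1h_1$ and $-x^2\cZ_2h_1$. These are the first terms of eqs.~(\ref{eq:F4})--(\ref{eq:F6}). The tree-level twist-2 pretzelosity is thus implicit in that model, and eq.~(\ref{eq:F6}) is its QCD form at all orders.

Finally, the published expressions can be reproduced. Suppose that the term $-S^+\bm p/p^+$ is dropped from $\bm S_T$ in eq.~(\ref{eq:prim}). The last line of eq.~(\ref{eq:G}) becomes $\rho^N(S_+-w\lambda)$. It contains no $S_-$, so the twist-2 pretzelosity disappears. The coefficient of $\chi^{2r}S_+$ becomes
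\begin{align}
\frac{[N]_r}{r!\,[N+1]_r[N-1]_r}=\frac{1}{r!\,[N]_r}+\frac{1}{(r-1)!\,[N+1]_{r+2}},
\end{align}
which by eq.~(\ref{eq:invr}) is exactly eq.~(\ref{eq:old}). This suggests that the omitted term is the origin of the difference. Without it, the matrix element of a primary is not invariant under Galilean boosts.

\section{Evolution and implementation}

\subsection{Primary TMDs at finite $b$}

So far the primary TMDs have been defined by the OPE. They also have a nonperturbative definition, because eq.~(\ref{eq:master}) can be inverted at any $b$. On any interval $[x_0,1]$ with $x_0>0$, $\cJ$ is the identity plus a Volterra operator with a bounded kernel, so $\cJ^{-1}$ exists. This gives $\hat A$ and $\hat C_\perp$.

In the combination $C_\parallel-2\chi N^{-1}B$ the function $\hat B$ cancels. The coefficient of $\chi^{2r}\hat C_\parallel$ in it is
\begin{align}
\frac{1}{r!\,[N+1]_{r+1}}\Big[N+1-2r+\frac{4r(N+1-r)}{N+1-2r}\Big]=\frac{N+1}{N+1-2r}\,\frac{1}{r!\,[N]_r}.
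\end{align}
Summing over $r$,
\begin{align}\label{eq:tri}
C_\parallel-2\chi N^{-1}B=(N+1)^{-1}\cJ\,(N+1)\,\hat C_\parallel .
\end{align}
This determines $\hat C_\parallel$, and the equation for $B$ then determines $\hat B$.

For the helicity distributions, eq.~(\ref{eq:tri}) reads
\begin{align}\label{eq:WW}
g_{1T}(x,b)-x\int_x^1\frac{dy}{y}\,g_{1L}(y,b)=(N+1)^{-1}\cJ\,(N+1)\,\hat g_{1T}.
\end{align}
The right-hand side starts at twist 3. So the WW relation, written between two TMDs at the same $(b,\mu,\zeta)$, receives neither radiative corrections nor mass corrections at twist 2. In the chiral-odd sector one can eliminate $\hat h_1$ and $\hat h_{1L}^\perp$ from eq.~(\ref{eq:F6}), with the result
\begin{align}\label{eq:WWh}
h_{1T}^\perp(x,b)=x\int_x^1\frac{dy}{y}\Big[2h_{1L}^\perp(y,b)+(y-x)\,h_1(y,b)\Big]+\hat h_{1T}^\perp(x,b)+\mathcal O(M^2b^2).
\end{align}
This relation contains no coefficient function, and it isolates a pure twist-4 quantity from three measurable TMDs.

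For the three functions in eq.~(\ref{eq:F1}) the inversion takes the form of Nachtmann moments,
\begin{align}\label{eq:nacht}
\int_0^1dx\,x^{n-1}\,{}_0F_1(n+2;\kappa x^2)\,F(x,b)=\int_0^1dx\,x^{n-1}\hat F(x,b),
\end{align}
for any $n>0$ such that the integrals converge absolutely. To check it, insert $F=\cJ\hat F$. The moment of $\hat F$ of order $n+2q$ appears with the coefficient
\begin{align}
\kappa^q\,\frac{\Gamma(n+2)}{\Gamma(n+2q+1)}\sum_{r=0}^q\frac{(-1)^{q-r}}{r!\,(q-r)!}\,\frac{\Gamma(n+q+r+1)}{\Gamma(n+r+2)} .
\end{align}
This equals 1 for $q=0$. For $q\geq1$ the sum is the $q$-th finite difference of a polynomial of degree $q-1$ in $r$, so it vanishes.

\subsection{$\zeta$-prescription and optimal primary TMDs}

The kernels act on $x$ at fixed $b$ and do not depend on $\mu$ or $\zeta$. The TMD anomalous dimensions do not depend on $x$ or on the polarization. Hence the primary TMDs obey the ordinary TMD evolution equations, including the nonperturbative part of $\cD$. The curve $\zeta_\mu(b)$ is also independent of $x$, so all the relations above hold for optimal TMDs. Equations (\ref{eq:zeta}) and (\ref{eq:match}) combine into
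\begin{align}\label{eq:final}
F(x,b;\mu,\zeta)=\left(\frac{\zeta}{\zeta_\mu(b)}\right)^{-\cD(\mu,b)}\sum_{F'}\big[\mathcal K_{FF'}\hat F'\big](x,b),
\end{align}
where $\mathcal K$ is the matrix of kernels in eqs.~(\ref{eq:F1})--(\ref{eq:F6}). The $\zeta$-prescription separates the evolution from the structure of the hadron. Equation (\ref{eq:final}) also separates the part of that structure which is fixed by kinematics.

In an extraction it is then natural to model the primary functions, for instance as $\hat f_1=[C\otimes f_1]\,f_{\rm NP}$. The term of order $b^2$ in $f_{\rm NP}$ measures twist-4 matrix elements alone. The mass correction costs one more integration in $x$. Since $|j(z)|\leq1$, it obeys $|f_1-\hat f_1|\leq\kappa x^2\int_x^1dy\,|\hat f_1(y,b)|/y$ for every $b$.

\section{Conclusions}

Covariance under transverse Galilean boosts relates consecutive powers in the small-$b$ expansion of a TMD operator. I have solved this relation for arbitrary twist and to all orders in the coupling, assuming only the standard renormalization of the operator and its OPE. The solution expresses all WW terms and target mass corrections through a few Bessel kernels, which are the same for quarks and gluons. It brings the twist-2 part of the quark TMDs to N$^3$LO and their twist-3 part to NLO, at all powers of $b$. It also gives a nonzero twist-2 pretzelosity and corrects the mass series generated by transverse-spin matrix elements.

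The symmetry does not determine the primary operators themselves. Their twist-4 terms are unknown. They enter at the same power as the first mass correction and as the leading term of the pretzelosity, so the numerical importance of the terms found here has to be established with data or lattice calculations. I have not attempted such an analysis. Equations (\ref{eq:WW}), (\ref{eq:WWh}) and (\ref{eq:nacht}) give the combinations of TMDs that isolate the higher twists. Any future calculation of a primary coefficient extends to all powers of $b$ through eq.~(\ref{eq:master}).

\end{document}
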